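\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
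\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\dimtot}{\operatorname{dimtot}}

\begin{document}

\title[Characteristic cycles of GKZ sheaves]{Characteristic cycles of $\ell$-adic GKZ hypergeometric sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite family of characters, of full rank, of a torus over an algebraically closed field of characteristic $p>0$. We compute the characteristic cycle of the associated $\ell$-adic GKZ hypergeometric sheaf, for every $A$ and every $p$. It was previously known for a class of non-confluent families. The cycle is a sum of direct images of explicit complete intersections, weighted by mixed volumes which depend on $p$. Unlike its complex analogue, it can have non-Lagrangian components.

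We deduce the exact lisse locus of the universal family of toric exponential sums with exponents $A$. We also obtain the characteristic cycles of Kummer sheaves extended by zero to cones over projective toric varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{setup}
Fix an algebraically closed field $k$ of characteristic $p>0$, a finite field $\Lambda$ of characteristic $\ell\ne p$, and a nontrivial character $\psi:\mathbb F_p\to\Lambda^\times$. Let $M$ be a lattice of rank $n$ with dual $N$, and let $\cK$ be a Kummer sheaf on $T=\Spec k[M]$. Let $A=(u_1,\dots,u_m)$ be a family in $M$ which spans $M_\QQ$, and put $V=\Spec k[a_1,\dots,a_m]$. The \emph{GKZ hypergeometric sheaf} on $V$ is
\begin{equation}
\cH=R\pr_{V!}\Bigl(\cK\otimes\cL\bigl(\textstyle\sum_i a_ix^{u_i}\bigr)\Bigr)[n+m],
\end{equation}
where $\pr_V:V\times T\to V$ is the projection and $\cL$ is the Artin--Schreier sheaf attached to $\psi$. Fu \cite{Fu} introduced it, with $\overline\QQ_\ell$-coefficients, to study twisted toric exponential sums in families. It is the Fourier transform of $\iota_!\cK[n]$, where $\iota=(x^{u_i})_i:T\to V^\vee$, and so it is perverse \cite[Theorems 0.3 and 0.5]{Fu}. The characteristic cycle of a $\overline\QQ_\ell$-sheaf is that of its reduction, so finite coefficients suffice here.

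The complex analogue of $\cH$ is the $A$-hypergeometric system. Its characteristic cycle is a combination of conormal varieties of torus orbits. These are indexed by the faces of $\Delta=\operatorname{conv}(0,u_1,\dots,u_m)$ not containing $0$, and for generic parameters the coefficients are lattice volumes \cite{GZK,SW}. In characteristic $p$ one has Beilinson's singular support \cite{Bei} and Saito's characteristic cycle \cite{Sai}.

\begin{question}\label{question}
What is the characteristic cycle $CC(\cH)$?
\end{question}

\subsection{}
The coefficient of the zero section is $n!\vol(\Delta)$ when the general Laurent polynomial with exponents $A$ is nondegenerate \cite{AS89,DL}, \cite[Theorem 0.4]{Fu}. Adolphson and Sperber weakened the nondegeneracy condition by $p$-power reduction \cite{AS09}. See \cite{RL} for the related ranks of hypergeometric sheaves on tori.

The closest earlier work on the whole cycle is that of Liu \cite{Liu}. For a class of non-confluent families, Liu gives an algorithm for $CC(\cH)$ and compares the result with the complex one. The method is the direct image formula for characteristic cycles, which requires a direct image of the singular support to have the expected dimension. We answer Question~\ref{question} with no further hypothesis on $A$ or $p$. The answer uses two constructions.

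\subsection{}\label{defGamma}
For $s=(s_i)\in\RR^m$ put
\[
P=\{i:s_i>0\},\qquad Z=\{i:s_i=0\},\qquad M_P=M\cap\textstyle\sum_{i\in P}\QQ u_i,\qquad n_P=\operatorname{rank}M_P .
\]
For $i\in P$ define $q_i\in p^\ZZ$ by $1/p<q_is_i\le1$, and put $v_i=q_iu_i$. Let $M_s$ be the lattice determined by
\[
M_s[1/p]=M_P[1/p],\qquad M_s\otimes\ZZ_{(p)}=\textstyle\sum_{i\in P}\ZZ_{(p)}v_i .
\]
Write $\bar v_i$ for the image of $v_i$ in $M_s/pM_s$, and put $P_\lambda=\{i\in P:q_is_i=\lambda\}$. Let $\gr^\lambda$ be the span of the $\bar v_i$ with $q_is_i\ge\lambda$, modulo the span of those with $q_is_i>\lambda$.

Suppose that $s_i\le1$ for all $i$. Then the $q_i$ are integers and $M_s\subset M_P$. Put $T_s=\Spec k[M_s]$, and define the \emph{critical scheme} $\Gamma_s\subset V\times T_s$ by the $n_P$ equations
\begin{equation}\label{eqGamma}
\sum_{i\in P_\lambda}a_i^{q_i}x^{v_i}\otimes\bar v_i=0\quad\text{in }\cO\otimes_{\mathbb F_p}\gr^\lambda,\qquad\text{for all }\lambda .
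\end{equation}
It is an irreducible complete intersection of dimension $m$ (see \S\ref{adapted}).

Let $\Omega=\{w\in N_\QQ:\max_i\langle u_i,w\rangle=1\}$. For $w\in\Omega$ take $s_i=\langle u_i,w\rangle$, write $\Gamma_w=\Gamma_s$, and put $F=\{i:s_i=1\}$. Since $v_i=u_i$ for $i\in F$, there is a morphism
\begin{equation}
\pi_w:\Gamma_w\longrightarrow T^*V,\qquad (a,x)\longmapsto\Bigl(a,\ \sum_{i\in F}x^{u_i}\,da_i\Bigr).
\end{equation}
Let $C_w$ be the closure of its image. The cycle $\pi_{w*}[\Gamma_w]$ is zero if $\dim C_w<m$. Otherwise it is $[C_w]$ times the degree of $\pi_w$, where the multiplicity of $\Gamma_w$ is counted. Let $A_w$ be the image of the family $(u_i)_{i\in Z}$ in the lattice $M/M_P$.

\subsection{}\label{defr}
For a set $J$ of indices, let $c(i\,|\,J)$ be the $p$-adic norm of the image of $u_i$ in the lattice $M/(M\cap\sum_{j\in J}\QQ u_j)$. Thus it is $p^{-e}$ if the image is divisible by $p$ exactly $e$ times, and $0$ if the image is zero. Let $\Delta_j\subset M_\RR$ be the convex hull of the points
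\[
\sum_{\nu=1}^{j'}c(i_\nu\,|\,i_1,\dots,i_{\nu-1})\,u_{i_\nu},\qquad 0\le j'\le j,
\]
where $i_1,\dots,i_{j'}$ are arbitrary indices. Put
\begin{equation}
r(A)=\MV(\Delta_1,\ \Delta_2-\Delta_1,\ \dots,\ \Delta_n-\Delta_{n-1}).
\end{equation}
The mixed volume is extended multilinearly to formal differences, and $\MV(\Delta,\dots,\Delta)=n!\vol(\Delta)$. The definition applies to any finite family in a lattice. It gives $0$ if the family does not span, and we set $r=1$ in rank zero.

\begin{theorem}[Theorem~\ref{main}]\label{intromain}
For every $A$, $\cK$ and $p$ as in \S\ref{setup}, we have
\begin{equation}\label{eqmain}
CC(\cH)=r(A)\,[T^*_VV]+\sum_{w\in\Omega}r(A_w)\,\pi_{w*}[\Gamma_w].
\end{equation}
Every term is effective. The term of $w$ vanishes unless $w$ is a vertex of the finite hyperplane arrangement \eqref{walls}.
\end{theorem}

In particular $CC(\cH)$ does not depend on $\ell$, $\psi$ or $\cK$. We also have the following consequences.

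\begin{corollary}\label{cor}
Let $D_A\subset V$ be the union of the images of those $C_w$ for which $\dim C_w=m$ and $A_w$ spans $(M/M_P)_\QQ$.
\begin{enumerate}
\item $($Lisse locus$)$ The largest open subset on which $\cH$ is lisse is $V\setminus D_A$. For $a\notin D_A$, the complex $R\Gamma_c(T,\cK\otimes\cL(\sum a_ix^{u_i}))$ is concentrated in degree $n$ and has dimension $r(A)$.
\item $($Lagrangian components$)$ Let $w\in\Omega$, and assume that $(u_i)_{i\in F}$ has the same rank in $M/pM$ as in $M_\QQ$. Then $\pi_{w*}[\Gamma_w]$ is a multiple of the conormal variety of the orbit $\{\sum_{i\in F}x^{u_i}da_i:x\in T\}\subset V^\vee$.
\item $($Toric varieties$)$ If the $u_i$ lie on an affine hyperplane not containing $0$, then \eqref{eqmain} is also $CC(\iota_!\cK[n])$, under $T^*V\simeq T^*V^\vee$.
\item $($One variable$)$ Let $M=\ZZ$ and $0<u_1<\dots<u_m=d$. Write $u_i=\rho_iu_i'$ with $\rho_i$ a power of $p$ and $p\nmid u_i'$. Put $d'=\max u_i'$, and let $Q$ be the largest power of $p$ with $Qd'\le d$. In the coordinates $(a,\sum\xi_ida_i)$ on $T^*V$,
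\[
CC(\cH)=d'\,[T^*_VV]+\frac dQ\Bigl[\ \sum_{i:\,u_i'=d'}a_i^{Q/\rho_i}=0,\quad\xi_1=\dots=\xi_{m-1}=0\ \Bigr].
\]
\end{enumerate}
\end{corollary}

For example, take $A=(1,\dots,d)$ with $p\mid d$ and $d>2$. The second component lies over $a_{d-1}=0$ and is spanned by $da_d$, so it is not Lagrangian. Over $\mathbb C$ it is the conormal bundle of $a_d=0$.

To prove the theorem, we compute the nearby cycles of $\cH\otimes\cL(-g/t)$, for a test function $g$, on a toric degeneration of $T$. Translation by a small disc, as in the dilatations of Abbes and Saito \cite{AbS}, shows that most orbits contribute nothing. On each remaining orbit we make a $p$-power reduction which depends on the orbit. After it, the ratio of any two pole orders is less than $p$. In this range we prove a Milnor formula with several slopes (Proposition~\ref{slopes}). Its proof deforms the phase until the usual Milnor formula applies at a generic point, and then specializes.

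The matroids of the $\bar v_i$ belong to a matroid flock in the sense of \cite{BDP}. The polytopes $\Delta_j$ are $p$-adic variants of those which Kaveh, Khovanskii and Spink attach to vector-valued Laurent polynomials \cite{KKS}.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item We write $|\cdot|_p$ for the $p$-adic absolute value and put $s^+=\max(s,0)$. We identify $\cL(f^p)$ with $\cL(f)$.
\item Unless another base is named, $R\Psi$ denotes geometric nearby cycles at $t=0$. They are unchanged when $t$ is replaced by a root, so we allow rational powers of $t$. They commute with proper pushforward, with pullback by smooth morphisms and universal homeomorphisms, and with tensoring by lisse sheaves.
\item Signs are those of \cite{Sai}, so that $CC(\Lambda_Y)=(-1)^{\dim Y}[T^*_YY]$.
\end{enumerate}

\section{Nearby cycles of Artin--Schreier sheaves}

\subsection{}\label{recall}
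We use two results from \cite{Sai}. Let $\cG$ be a constructible complex on a smooth variety $Y$ over an algebraically closed field, and let $g$ be a function on $Y$. Assume that $(dg)^{-1}SS(\cG)\subset\{y\}$ near a closed point $y$. The Milnor formula \cite[Theorem 5.9]{Sai} is
\begin{equation}\label{milnor}
(CC(\cG),dg)_y=-\dimtot R\Phi_y(\cG,g).
\end{equation}

Next let $X\to S$ be a morphism of finite type of noetherian schemes. Assume that it is universally locally acyclic for a constructible complex $\cF$ outside a closed subscheme $C$ which is quasi-finite over $S$. Then the nearby cycles of $\cF$ over $S$ are constructible and commute with every base change \cite[Proposition 2.8]{Sai}, \cite[Proposition 6.1]{Org}. If $x$ is a geometric point with image $s$, and $b$ is a geometric point of $S_{(s)}$, their stalk is $R\Psi_{x\leftarrow b}=R\Gamma(X_{(x)}\times_{S_{(s)}}b,\cF)$. For a specialization $b\leftarrow b'$ in $S_{(s)}$, the same proposition of \cite{Sai} gives a distinguished triangle
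\begin{equation}\label{triangle}
R\Psi_{x\leftarrow b}\to R\Psi_{x\leftarrow b'}\to\bigoplus_z R\Phi_{z\leftarrow b'}\xrightarrow{+1},
\end{equation}
where $z$ runs over the points of $C\times_XX_{(x)}$ above $b$.

\begin{lemma}\label{vanish}
Let $Y\to S$ be a morphism of finite presentation of $k$-schemes, $\cF$ a sheaf of $\Lambda$-modules on $Y$, and $y$ a geometric point. Let $U\subset Y\times\A^1$ be an open neighbourhood of $y\times\A^1$. Let $\alpha:U\to Y$ be a smooth $S$-morphism which agrees with the projection $\pr$ on $y\times\A^1$. Assume that
\[
\alpha^*\cF\simeq\pr^*\cF\otimes\cM,
\]
where $\cM$ is lisse of rank one on $U$ and nontrivial on $y\times\A^1$. Then $\cF_y=0$, and every Milnor fiber at $y$ has zero cohomology with coefficients in $\cF$. The same holds after any base change.
\end{lemma}

\begin{proof}
The hypotheses are stable under base change, so we may assume that $S$ is strictly local at the image of $y$. Let $b\to S$ be a geometric point and $\beta:Y_b\to Y$ the projection. Put $\cG=\cF$ or $\cG=R\beta_*\beta^*\cF$. Smooth base change gives $\alpha^*\cG\simeq\pr^*\cG\otimes\cM$. On $y\times\A^1$, the constant sheaf $H^j(\cG_y)$ is therefore isomorphic to $H^j(\cG_y)\otimes\cM$. The latter has no nonzero global section, so $\cG_y=0$.
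\end{proof}

The next lemma is a known consequence of Laumon's theory; compare \cite[\S6.3]{Abe}.

\begin{lemma}\label{fourier}
In the situation of \eqref{milnor}, we have
$\chi\bigl(R\Psi(\cG\otimes\cL(\pm g/t))_y\bigr)=(CC(\cG),dg)_y$.
\end{lemma}

\begin{proof}
We may assume $g(y)=0$. Let $\cG'$ be the direct image of $\cG$ under $g:Y_{(y)}\to\A^1_{(0)}$, and let $z$ be the coordinate of $\A^1$. By \S\ref{recall}, $\cG'$ is constructible and commutes with the base change $\A^1_z\times\A^1_t\to\A^1_z$. So the complex in question is $R\Psi(\cG'\otimes\cL(\pm z/t))_0$.

This functor of $\cG'$ vanishes on constant sheaves. It sends the extension by zero of a representation $L$ to a space of dimension $\dimtot L$ in degree one \cite[1.3.1.2, 2.4.2.2, 2.4.3]{Lau}. These statements are made for $\overline\QQ_\ell$-coefficients, and by Brauer lifting they give the Euler characteristics for finite coefficients. Hence the left side is $\chi(\cG'_0)-\dimtot\cG'_{\bar\eta}=-\dimtot R\Phi_y(\cG,g)$. Now apply \eqref{milnor}.
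\end{proof}

\begin{proposition}[Milnor formula with several slopes]\label{slopes}
Let $Y\subset\A^d_k$ be open, with coordinates $x_1,\dots,x_d$. Let $\phi=\sum_\lambda t^{-\lambda}\phi_\lambda$ be a finite sum, where $\lambda\in\QQ\cap(1/p,1]$ and $\phi_\lambda\in\cO(Y)$. Let $\lambda_1,\dots,\lambda_d\in\QQ\cap(1/p,1]$ satisfy
\[
\partial_\nu\phi_\lambda=0\qquad\text{whenever }\lambda>\lambda_\nu .
\]
Define $C\subset Y$ by the equations $\partial_\nu\phi_{\lambda_\nu}=0$ for $1\le\nu\le d$. Then $R\Psi\cL(\phi)$ is supported on $C$. At an isolated point $y$ of $C$ we have
\begin{equation}\label{eqslopes}
\chi\bigl(R\Psi\cL(\phi)_y\bigr)=(-1)^d\length\cO_{C,y}.
\end{equation}
\end{proposition}

\begin{proof}
Choose a root $\theta$ of $t$ such that all the $t^\lambda$ and $t^{\lambda_\nu}$ are integral powers of $\theta$. The functions $G_\nu=t^{\lambda_\nu}\partial_\nu\phi$ are regular on $Y\times\A^1_\theta$. Their zero scheme $\widetilde C$ has fiber $C$ at $\theta=0$. Put $S=\Spec k[\theta,\epsilon]$ and $D=\{\theta\epsilon=0\}$. Let $\cF$ be the extension by zero of $\cL(\phi/\epsilon)$ to $Y\times S$.

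We first show that $Y\times S\to S$ is universally locally acyclic for $\cF$ outside $\widetilde C\times\A^1_\epsilon$. Over $S\setminus D$ the sheaf is lisse. Over $D$, let $\alpha$ be the substitution $x_\nu\mapsto x_\nu+hz$ with $h=\epsilon t^{\lambda_\nu}$. We have $\alpha^*\phi_\lambda-\phi_\lambda\equiv hz\,\partial_\nu\phi_\lambda$ modulo $h^2$. If $\lambda>\lambda_\nu$, this difference is divisible by $h^p$, because $\partial_\nu\phi_\lambda=0$. Since $p\lambda_\nu>1\ge\lambda$, the function $(\alpha^*\phi-\phi)/\epsilon$ is regular and equals $G_\nu z$ over $D$. Lemma~\ref{vanish} applies at every point over $D$ where $G_\nu\ne0$. This proves the local acyclicity. Restricting to $\epsilon=1$ also gives the assertion on the support.

Now let $y$ be isolated in $C$. After shrinking $Y\times\A^1_\theta$ around $(y,0)$, the complete intersection $\widetilde C$ is quasi-finite and flat over $\A^1_\theta$, and \S\ref{recall} applies. For a geometric point $x$ over $D$ put $\mu(x)=\chi(R\Psi_{x\leftarrow\eta})$, where $\eta$ is a geometric generic point. Apply \eqref{triangle} with $b'=\eta$.
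\begin{enumerate}
\item[(a)] If $b\notin D$, the third term vanishes. So $\mu(x)$ can be computed on any curve through the image of $x$ which does not map into $D$.
\item[(b)] If $b\in D$, then $\cF$ vanishes over $b$. So $\mu(x)=\sum_z\mu(z)$.
\end{enumerate}
Write points as $(y,\theta,\epsilon)$. By (a), the left side of \eqref{eqslopes} is $\mu(y,0,1)$. Applying (b) twice with $b$ generic in $\{\theta=0\}$ gives $\mu(y,0,1)=\mu(y,0,0)$. Applying it with $b$ generic in $\{\epsilon=0\}$ gives $\mu(y,0,0)=\sum_z\mu(z)$.

Here $z$ runs over the critical points of $\phi$ over $\overline{k(\theta)}$ which specialize to $y$. By (a) and Lemma~\ref{fourier} for the constant sheaf, with parameter $\epsilon$, the number $(-1)^d\mu(z)$ is the length at $z$ of the geometric generic fiber of $\widetilde C$. By flatness these lengths add up to $\length\cO_{C,y}$.
\end{proof}

\section{Toric degenerations}

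\subsection{}\label{adapted}
Let $E\subset N$ be the finite set of primitive vectors orthogonal to a hyperplane spanned by some of the $u_i$. Fix $s\in\RR^m$ and use the notation of \S\ref{defGamma}. For $e\in E$, let $I(e)\subset P$ be the set of indices at which $|\langle u_i,e\rangle|_p\,s_i$ is positive and maximal. This set is unchanged if $e$ is rescaled. For $i\in P$ we have
\[
|\langle u_i,e\rangle|_p\,s_i=|\langle v_i,e\rangle|_p\,q_is_i .
\]

Choose subsets $B_\lambda\subset P_\lambda$ giving bases of the $\gr^\lambda$, and put $B=\bigcup B_\lambda$. We call $B$ an \emph{adapted basis}. The $v_b$ with $b\in B$ form a basis of $M_s\otimes\ZZ_{(p)}$. When $\Gamma_s$ is defined, \eqref{eqGamma} expresses each $a_b^{q_b}$ in terms of $x$ and the $a_i$ with $i\notin B$. So $\Gamma_s$ is finite, flat and radicial over $\A^{m-n_P}\times T_s$, which proves the claim made in \S\ref{defGamma}.

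Extend $(v_b)_{b\in B}$ to a basis of $M_\QQ$ by members of $A$. For $b\in B_\lambda$, the dual basis vector is proportional to some $e_b\in E$. It is $p$-integral on $M_s$, and it vanishes modulo $p$ on the $v_i$ with $q_is_i>\lambda$. Since all the $q_is_i$ lie in $(1/p,1]$, we get
\begin{equation}\label{Ieb}
I(e_b)=\{i\in P_\lambda:\text{the coefficient of }\bar v_b\text{ in }\bar v_i\text{ is nonzero}\}.
\end{equation}
In particular $I(e_b)\cap B=\{b\}$. An index $b\in P_\lambda$ is a \emph{coloop} if the $\bar v_i$ with $i\in P_\lambda\setminus\{b\}$ do not span $\gr^\lambda$.

\begin{lemma}\label{coloop}
There is a coloop if and only if $I(e)$ has exactly one element for some $e\in E$.
\end{lemma}

\begin{proof}
A coloop $b$ lies in $B$, and $I(e_b)=\{b\}$ by \eqref{Ieb}. Conversely, let $I(e)=\{b\}$ with $b\in P_\lambda$, and rescale $e$ so that $\langle v_b,e\rangle=1$. For $i\in P\setminus\{b\}$ we have $|\langle v_i,e\rangle|_p<\lambda/(q_is_i)<p$. So $e$ is $p$-integral on $M_s$, and it kills $\bar v_i$ whenever $i\ne b$ and $q_is_i\ge\lambda$. Hence $b$ is a coloop.
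\end{proof}

\subsection{}\label{model}
We treat two settings together. The first serves for the rank and the second for the cycle.
\begin{enumerate}
\item[(R)] $W$ is the point $(1,\dots,1)$ of $V$, $g=0$, and $\omega\in\QQ^m$.
\item[(C)] $W=V$, $g$ is a polynomial on $V$, and $\omega=0$.
\end{enumerate}
For $w\in N_\RR$ put $s_i(w)=\omega_i+\langle u_i,w\rangle$. On $W\times T\times\Gm$ put
\[
y_i=t^{-\omega_i}x^{u_i},\qquad f=\textstyle\sum_ia_iy_i-g/t .
\]
Let $\Pi$ be a decomposition of $N_\RR$ into relatively open cells, cut out by finitely many rational affine hyperplanes. We require each of the functions
\begin{equation}\label{walls}
s_i,\qquad |\langle u_i,e\rangle|_p\,s_i-|\langle u_j,e\rangle|_p\,s_j\quad(e\in E),\qquad\text{and in case (C) also }s_i-1
\end{equation}
to have constant sign on each cell. Then $P$, $Z$ and the $I(e)$ depend only on the cell.

Replace $t$ by a sufficiently divisible root. The cones over the cells define a toric variety $X\supset T\times\Gm$ which is proper over $\A^1_t$. Its fiber at $t=0$ is the union of orbits $O_\tau$, one for each cell $\tau$. The orbit $O_\tau$ is closed in an affine chart $X_\tau$. It is the quotient of $T$ by the subtorus whose cocharacters are parallel to $\tau$. We choose signs so that $t^{-c}x^u$ has \emph{pole order} $c+\langle u,w\rangle$ at $w$. If the pole order is negative on $\tau$, the monomial is regular on $X_\tau$ and vanishes on $O_\tau$. If it is zero on $\tau$, the monomial is a unit on $X_\tau$.

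Let $\cF$ be the extension by zero of $\cK\otimes\cL(f)$ to $W\times X$. For $a\in W(k)$ put
\[
\chi_\tau(a)=\chi_c(\{a\}\times O_\tau,R\Psi\cF).
\]
Proper base change gives
\begin{equation}\label{sumcells}
\sum_\tau\chi_\tau(a)=
\begin{cases}
\chi_c\bigl(T_{\overline{k((t))}},\cK\otimes\cL(f)\bigr)&\text{in case (R)},\\[2pt]
(-1)^{n+m}\chi\bigl(R\Psi(\cH\otimes\cL(-g/t))_a\bigr)&\text{in case (C)}.
\end{cases}
\end{equation}
A term $a_iy_i$ with $s_i<0$ on $\tau$ gives a lisse sheaf on $W\times X_\tau$ which is trivial on $W\times O_\tau$. Such terms may be deleted from $f$ when computing $\chi_\tau$.

\begin{lemma}\label{nospan}
If the $u_i$ with $i\in P\cup Z$ do not span $M_\QQ$, then $\chi_\tau(a)=0$.
\end{lemma}

\begin{proof}
Let $e\ne0$ be a cocharacter orthogonal to these $u_i$, and delete the other terms $a_iy_i$ from $f$. Lift $\cK$ and $\psi$ to $\overline\QQ_\ell$. The number $\chi_\tau(a)$ depends only on the reduction modulo $\ell$. So we may twist $\cK$ by a Kummer sheaf of $\ell$-power order and assume that $e^*\cK$ is nontrivial.

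Let $\Gm$ act on $W\times X_\tau$ through $e$. The action map is smooth and pulls $\cF$ back to $e^*\cK\boxtimes\cF$. The same then holds for $R\Psi\cF$. Put $H=R\Gamma_c(\{a\}\times O_\tau,R\Psi\cF)$. Pushing forward to $\Gm$ shows that the constant complex $H$ is isomorphic to $e^*\cK\otimes H$. Hence $H=0$.
\end{proof}

\begin{lemma}\label{equations}
Let $e\in E$ and $b\in I(e)$ on the cell $\tau$. Put $c_i=\langle u_i,e\rangle$. For $c_i\ne0$ put $\rho_i=|c_i|_p^{-1}$, and put $h=y_b^{-1/\rho_b}$. For $i\in I(e)$, the monomial $y_ih^{\rho_i}$ takes nonzero values on $O_\tau(k)$. The stalk of $R\Psi\cF$ at a closed point of $W\times O_\tau$ vanishes unless, at this point,
\begin{equation}\label{eqcell}
\sum_{i\in I(e)}\frac{c_i}{\rho_i}\bigl(a_iy_ih^{\rho_i}\bigr)^{1/\rho_i}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Adjoin $h$ to the character lattice of $T\times\Gm$. This replaces $X_\tau$ by a finite radicial cover. The action of $\Gm$ through $e$ lifts to the cover, because $h$ has the integral weight $d=-c_b/\rho_b$. The function $h$ is regular and vanishes on $O_\tau$. The pole order of $y_ih^{\rho_i}$ is $\rho_i(|c_i|_ps_i-|c_b|_ps_b)$. On $\tau$ it is zero for $i\in I(e)$ and negative otherwise.

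Define $\alpha(x,z)=e(\zeta)\cdot x$ with $\zeta=1+h(x)z$, on the open set where $\zeta\ne0$. In terms of $x'=\alpha(x,z)$, this open set is
\[
\{(x',z,\zeta)\in X_\tau\times\A^1\times\Gm:\ \zeta^d(\zeta-1)=h(x')z\}.
\]
It is \'etale over $X_\tau\times\A^1$ where $\zeta=1$. Thus $\alpha$ is smooth near $O_\tau\times\A^1$. We have
\[
\alpha^*f-f=\sum_{c_i\ne0}a_iy_i\Bigl((1+h^{\rho_i}z^{\rho_i})^{c_i/\rho_i}-1\Bigr).
\]
This function is regular. On $W\times O_\tau\times\A^1$ it equals $\sum_{i\in I(e)}(c_i/\rho_i)a_iy_ih^{\rho_i}z^{\rho_i}$. The Kummer sheaf changes by $\zeta^*e^*\cK$, which is trivial where $\zeta=1$. So over a closed point, the sheaf $\cM$ of Lemma~\ref{vanish} is $\cL(\gamma z)$, where $\gamma$ is the left side of \eqref{eqcell}. That lemma applies if $\gamma\ne0$.
\end{proof}

\begin{lemma}\label{vertex}
Let $w$ be a vertex of $\Pi$ such that $s=s(w)$ satisfies $s_i\le1$ for all $i$. Let $C=\Gamma_s\cap(W\times T_s)$ in case {\rm(R)}, and let $C=\pi_w^{-1}(dg(V))$ in case {\rm(C)}, where we assume $w\in\Omega$. Suppose that every point of $C$ above $a$ is isolated in $C$. Then
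\[
\chi_w(a)=(-1)^{\dim W+n_P}\sum_{(a,x)\in C}\length\cO_{C,(a,x)}\cdot
\chi_c\Bigl(T_x,\cK\otimes\cL\bigl(\textstyle\sum_{i\in Z}a_ix^{u_i}\bigr)\Bigr).
\]
Here $T_x$ is the reduced fiber of $T\to T_s$ over $x$, a torsor under $\Spec k[M/M_P]$.
\end{lemma}

\begin{proof}
Translation by $t^{-w}$ identifies $X_w$ with $T\times\A^1$ and turns $y_i$ into $t^{-s_i}x^{u_i}$. It changes $\cK$ only by a sheaf from the base. Delete the terms with $s_i<0$. The Kummer sheaf and the terms with $i\in Z$ give a lisse factor. The remaining factor is the pullback of $\cL(\phi)$ from $W\times T_s\times\Gm$, where
\[
\phi=-g/t+\sum_\lambda t^{-\lambda}\sum_{i\in P_\lambda}a_i^{q_i}x^{v_i}.
\]
Nearby cycles commute with this pullback, since $T\to T_s$ is a smooth morphism followed by a universal homeomorphism.

Choose a basis of $M_s$ whose reduction is compatible with the filtration defining the $\gr^\lambda$. This is possible because $SL_{n_P}(\ZZ)$ acts transitively on complete flags modulo $p$. Give each corresponding coordinate of $T_s$ the slope $\lambda$ of its graded piece. In case (C), give each $a_i$ the slope $1$. The hypothesis of Proposition~\ref{slopes} then holds.

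The equations in the directions of $T_s$ are \eqref{eqGamma}. An index $i\in P_1$ has $q_i=1$ exactly when $i\in F$. So in case (C) the equation in the direction of $a_i$ is $\partial_ig=x^{u_i}$ for $i\in F$, and $\partial_ig=0$ otherwise. These equations define $C$, and Proposition~\ref{slopes} gives the formula.
\end{proof}

\section{Generic rank}

This section computes the last factor in Lemma~\ref{vertex}. We use generic heights $\omega$, as in the polyhedral homotopy of Huber and Sturmfels \cite{HS}.

\begin{proposition}\label{rank}
Let $A$ span $M_\QQ$. Then $r(A)$ is a positive integer, and for $a$ in a dense open subset of $V$ we have
$\chi_c(T,\cK\otimes\cL(\sum a_ix^{u_i}))=(-1)^nr(A)$.
\end{proposition}

The proof is given in \S\ref{proofrank}, after two combinatorial lemmas. For $s\in\RR^m$ put
\[
h_j(s)=\max\sum_{\nu=1}^{j'}c(i_\nu\,|\,i_1,\dots,i_{\nu-1})\,s_{i_\nu},\qquad
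\Theta(s)=\max_{|I|=n}\ |\det(u_i)_{i\in I}|_p\prod_{i\in I}s_i^+ .
\]
The first maximum is over all sequences of length $j'\le j$. Thus $w\mapsto h_j((\langle u_i,w\rangle)_i)$ is the support function of $\Delta_j$. The following lemma is a form of the greedy algorithm for valuated matroids \cite{DW}.

\begin{lemma}\label{greedy}
We have $\Theta=\prod_{j=1}^n(h_j-h_{j-1})$.
\end{lemma}

\begin{proof}
Choose $i_1,i_2,\dots$ successively so as to maximize $\sigma_\nu=c(i_\nu\,|\,i_1,\dots,i_{\nu-1})s_{i_\nu}^+$. Stop when the maximum is zero, and put $\sigma_\nu=0$ from then on. Since $c(i\,|\,J)$ decreases as $J$ grows, $\sigma_1\ge\sigma_2\ge\cdots$. Take a basis of $M$ compatible with the flag spanned by the $u_{i_\nu}$. The $\nu$-th coordinate $\gamma_{i\nu}$ of any $u_i$ satisfies $|\gamma_{i\nu}|_ps_i^+\le\sigma_\nu$. Let $\|\cdot\|$ denote the $p$-adic norm on $\bigwedge M$. The ultrametric inequality gives
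\[
\bigl\|\textstyle\bigwedge_{i\in I}u_i\bigr\|\prod_{i\in I}s_i^+\le\sigma_1\cdots\sigma_{|I|},
\]
with equality for initial segments of the chosen sequence. In particular $\Theta=\sigma_1\cdots\sigma_n$.

For an arbitrary sequence $j_1,j_2,\dots$ put $z_\nu=c(j_\nu\,|\,j_1,\dots,j_{\nu-1})s^+_{j_\nu}$. By the monotonicity of $c$ and the last inequality, the product of any $l$ of the $z_\nu$ is at most $\sigma_1\cdots\sigma_l$. Weak logarithmic majorization implies weak majorization \cite[\S II.3]{Bha}. So the sum of any $l$ of the $z_\nu$ is at most $\sigma_1+\dots+\sigma_l$. Hence $h_j=\sigma_1+\dots+\sigma_j$.
\end{proof}

\subsection{}\label{degree}
Consider the graded ring of continuous functions on $N_\RR$ which are polynomial on the cones of some rational fan. Its part of degree $n$ carries a linear form $\deg$ with two properties \cite{Bri}. It vanishes on the ideal generated by the linear functions, and it sends a product of $n$ support functions of rational polytopes to their mixed volume.

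Let $\omega\in\RR^m$ and $s_i(w)=\omega_i+\langle u_i,w\rangle$. For $w,\xi\in N_\RR$, the function $\Theta(s(w+\epsilon\xi))$ is a polynomial in $\epsilon$ for small $\epsilon>0$. Let $\Theta_w(\xi)$ be its coefficient of $\epsilon^n$. Then
\begin{equation}\label{localglobal}
r(A)=\sum_{w\in N_\RR}\deg\Theta_w .
\end{equation}
To see this, put $H_j(w)=h_j(s(w))$. For $\beta_j\ge0$, the subdifferentials $\sum\beta_j\,\partial H_j(w)$ of the convex function $\sum\beta_jH_j$ subdivide $\sum\beta_j\Delta_j$. Comparing volumes and polarizing gives
\[
r(A)=\sum_w\MV\bigl(\partial H_1(w),\dots,\partial H_n(w)-\partial H_{n-1}(w)\bigr),
\]
with finitely many nonzero terms. The support function of $\partial H_j(w)$ is the directional derivative of $H_j$ at $w$. So the term of $w$ is $\deg\Theta_w$ by Lemma~\ref{greedy}.

Call $w$ \emph{critical} if, for $s=s(w)$, the $u_i$ with $i\in P\cup Z$ span $M_\QQ$ and there is no coloop.

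\begin{lemma}\label{count}
Assume that $1,\omega_1,\dots,\omega_m$ are linearly independent over $\QQ$. For a critical point $w$, choose an index $i_\lambda$ in each nonempty $P_\lambda$.
\begin{enumerate}
\item For each such $\lambda$, the $\bar v_i$ with $i\in P_\lambda$ satisfy exactly one linear relation in $\gr^\lambda$ up to a scalar, and all its coefficients are nonzero.
\item The $v_i-v_{i_\lambda}$ with $i\in P_\lambda\setminus\{i_\lambda\}$ form a basis of a sublattice of finite index $d_w$ in $M_s$. The $u_i$ with $i\in Z$ form a basis of a sublattice of finite index $\delta_w$ in $M/M_P$.
\end{enumerate}
The critical points are finite in number, and $r(A)=\sum_{w\text{ critical}}d_w\,\delta_w|\delta_w|_p$.
\end{lemma}

\begin{proof}
The vector $s(w)$ satisfies the independent rational linear equations $s_i=0$ for $i\in Z$, and $q_is_i=q_{i_\lambda}s_{i_\lambda}$ for $i\in P_\lambda\setminus\{i_\lambda\}$. A linear relation among the corresponding vectors $u_i$ and $v_i-v_{i_\lambda}$ would give a rational relation among the $\omega_i$. So these vectors are independent, and $|Z|+\sum(|P_\lambda|-1)\le n$. Put $n_\lambda=\dim\gr^\lambda$. For critical $w$ we have $|Z|\ge n-n_P$ and $|P_\lambda|-1\ge n_\lambda$. As $\sum n_\lambda=n_P$, all these inequalities are equalities. This proves (1) and (2).

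We now compute $\deg\Theta_w$ for every $w$. It is zero if the $u_i$ with $i\in P\cup Z$ do not span, so assume that they do. Let $s'$ be close to $s=s(w)$, and let $I$ attain $\Theta(s')>0$. Then $I\subset P\cup Z$. For $i\in P$ write $u_i=\sum_{b\in I}\gamma_{ib}u_b$. Exchanging $b$ for $i$ shows that $|\gamma_{ib}|_ps_i'\le s_b'$. If $b\in Z$, this forces $\gamma_{ib}=0$. If $b\in P$, the coefficient of $v_b$ in $v_i$ has absolute value at most $q_bs_b'/(q_is_i')<p$, so it is $p$-integral. Thus the $v_b$ with $b\in I\cap P$ form a basis of $M_s\otimes\ZZ_{(p)}$. Among such bases, those maximizing $\prod q_bs_b'$ are adapted, by the greedy algorithm in $M_s/pM_s$. So near $s$,
\begin{equation}\label{factor}
\Theta(s')=\kappa\prod_\lambda\Bigl(\max_{B_\lambda}\prod_{i\in B_\lambda}q_is'_i\Bigr)\cdot
\max_{B_0}\Bigl(|\det(u_i)_{i\in B_0}|_p\prod_{i\in B_0}(s_i')^+\Bigr).
\end{equation}
Here $B_0\subset Z$ runs over the bases of $(M/M_P)_\QQ$, and $\kappa^{-1}\in p^\ZZ$ is the covolume of $M_s$ with respect to $M_P$.

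The factor indexed by $\lambda$ contributes $\prod_{i\in B_\lambda}\langle v_i,\xi\rangle$ to $\Theta_w(\xi)$, where $B_\lambda$ is a greedy basis for the weights $\langle v_i,\xi\rangle$. This is a continuous function of $\xi$. A coloop $b$ belongs to every basis. In its presence $\Theta_w$ is the product of the linear function $v_b$ and a continuous piecewise polynomial, so $\deg\Theta_w=0$.

Finally let $w$ be critical. The factor indexed by $\lambda$ is now the product of all the linear functions $v_i$ with $i\in P_\lambda$ except the smallest. Put $\mu_\lambda=\max_{i\in P_\lambda}(-v_i)$, and let $\varepsilon_j$ be the elementary symmetric functions of these $v_i$. The factor equals $\sum_{j=0}^{n_\lambda}\varepsilon_j\mu_\lambda^{n_\lambda-j}$, which is congruent to $\mu_\lambda^{n_\lambda}$ modulo the ideal of linear functions. Therefore
\[
\deg\Theta_w=\kappa|\delta_w|_p\deg\Bigl(\prod_\lambda\mu_\lambda^{n_\lambda}\prod_{i\in Z}u_i^+\Bigr).
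\]
The last degree is a mixed volume of simplices and segments in independent directions. It is the absolute determinant of their edge vectors, namely $\kappa^{-1}d_w\delta_w$. We conclude by \eqref{localglobal}.
\end{proof}

\subsection{}\label{proofrank}
\begin{proof}[Proof of Proposition~\ref{rank}]
The case $n=0$ is trivial. Take $\omega^0$ as in Lemma~\ref{count}, with negative entries, and let $\Pi$ be cut out by the functions \eqref{walls} of case (R). After multiplying $\omega^0$ by a small positive rational number, we have $s_i<1$ at all vertices. By Lemma~\ref{coloop}, being critical depends only on the cell. So the finitely many critical points are vertices. Every vertex of the nonempty polyhedron $\{s_i\le0\text{ for all }i\}$ is critical, so $r(A)$ is a positive integer.

Now move $\omega^0$ to a nearby rational point $\omega$. Since $\omega^0$ lies on no rational affine hyperplane, the combinatorial type of $\Pi$ does not change. Neither do the sets $P$ and $Z$, the numbers $q_i$, or the ordered partition $(P_\lambda)$ at any vertex. The Euler characteristic in the proposition is constant on the complement of some hypersurface of $V$. The monomials in its equation have distinct valuations at $(t^{-\omega_i})_i$, so this point lies in the complement. By \eqref{sumcells}, the generic Euler characteristic is $\sum_\tau\chi_\tau(a)$ in case (R).

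Non-critical cells contribute zero by Lemmas~\ref{nospan}, \ref{coloop} and~\ref{equations}, since all $a_i=1$. Let $w$ be critical. By Lemma~\ref{count}(1), the equations \eqref{eqGamma} say that each $x^{v_i-v_{i_\lambda}}$ equals a nonzero constant. So the scheme $C$ of Lemma~\ref{vertex} is finite of length $d_w$.

The map $(x^{u_i})_{i\in Z}:T_x\to\Gm^Z$ is a translate of an isogeny of separable degree $\delta_w|\delta_w|_p$. After enlarging $\Lambda$, the direct image of $\cK$ is a successive extension of that many Kummer sheaves. Each of them, tensored with the Artin--Schreier sheaf of the sum of the coordinates, has Euler characteristic $(-1)^{|Z|}$. Lemma~\ref{vertex} gives $\chi_w(a)=(-1)^nd_w\delta_w|\delta_w|_p$, and Lemma~\ref{count} finishes the proof.
\end{proof}

\section{Characteristic cycle of the GKZ sheaf}

\subsection{}
We now work in case (C) of \S\ref{model}. Fix a decomposition $\Pi$ as described there, and let $\Omega_\Pi$ be the set of its vertices lying in $\Omega$. The variety $X$ does not depend on $g$.

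\begin{theorem}\label{main}
We have
\begin{equation}\label{eqmain2}
CC(\cH)=r(A)\,[T^*_VV]+\sum_{w\in\Omega_\Pi}r(A_w)\,\pi_{w*}[\Gamma_w],
\end{equation}
and $r(A_w)\,\pi_{w*}[\Gamma_w]=0$ for $w\in\Omega\setminus\Omega_\Pi$.
\end{theorem}

Two more lemmas are needed. The first discards the other cells, and the second provides test functions.

\begin{lemma}\label{cells}
There is a closed subset $\Xi\subset T^*V$ of dimension less than $m$ with the following property. For all $g$ and $a$ such that $dg(a)$ is nonzero and not in $\Xi$, we have $\chi_\tau(a)=0$ unless $\tau\in\Omega_\Pi$.
\end{lemma}

\begin{proof}
Suppose that $s_i>1$ on $\tau$ for some $i$. Then $h=y_i^{-1}$ and $h/t$ are regular on $X_\tau$ and vanish on $O_\tau$. The substitution $a_i\mapsto a_i+hz$ changes $f$ by a regular function which equals $z$ over $O_\tau$. By Lemma~\ref{vanish}, $\chi_\tau(a)=0$.

So assume that all $s_i\le1$ on $\tau$. The functions $ty_i$ are regular on $X_\tau$, and they define
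\[
\pi_\tau:V\times O_\tau\to T^*V,\qquad(a,o)\mapsto\bigl(a,\textstyle\sum_i(ty_i)(o)\,da_i\bigr).
\]
The substitution $a_i\mapsto a_i+tz$ changes $f$ by a regular function which equals $(ty_i-\partial_ig)z$ over $O_\tau$. By Lemma~\ref{vanish}, the stalk of $R\Psi\cF$ at $(a,o)$ vanishes unless $\pi_\tau(a,o)=dg(a)$. Since $dg(a)\ne0$, this excludes the cells on which all $s_i<1$.

By Lemma~\ref{nospan}, it remains to treat a cell with $\dim\tau>0$ on which the $u_i$ with $i\in P\cup Z$ span. Choose an adapted basis $B$ at a point of $\tau$. Let $Y_\tau\subset V\times O_\tau$ be the closed subset defined by \eqref{eqcell} for the vectors $e_b$ with $b\in B$. It does not depend on $g$, and it contains the support of $R\Psi\cF$ in $V\times O_\tau$. By \eqref{Ieb}, these equations determine each $a_b$ from $o$ and the $a_i$ with $i\notin B$. Hence
\[
\dim Y_\tau=(m-n_P)+(n-\dim\tau).
\]
The torus $\Spec k[M/M_P]$ fixes the $y_i$ with $i\in P$. So it preserves $Y_\tau$ and the fibers of $\pi_\tau$. It acts on $O_\tau$ with finite stabilizers. Indeed, a vector parallel to $\tau$ is orthogonal to the $u_i$ with $i\in Z$, so it is zero if it is also orthogonal to $M_P$. This torus has dimension $n-n_P$, and therefore $\dim\pi_\tau(Y_\tau)\le m-\dim\tau<m$. Let $\Xi$ be the union of the closures of these images.
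\end{proof}

The next lemma is a pointed variant of the generic perturbation in \cite[\S4]{BXY}, with the same dimension count.

\begin{lemma}\label{test}
Let $\Sigma\subset T^*V$ be closed of dimension at most $m$, and let $\xi\in T^*_aV$. There is a polynomial $g$ such that $dg(a)=\xi$ and $(dg)^{-1}(\Sigma)$ is finite.
\end{lemma}

\begin{proof}
Let $G$ be the affine space of polynomials of degree at most $3$ with $dg(a)=\xi$. For $a'\ne a$, the map $g\mapsto dg(a')$ from $G$ is surjective. To see this, add multiples of $z^2$, where $z$ is an affine function with $z(a)=0$ and $z(a')=1$. So the inverse image of $\Sigma$ in $(V\setminus\{a\})\times G$ has dimension at most $\dim G$. Its general fiber over $G$ is finite.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{main}]
The coefficient of the zero section in $CC(\cH)$ is $(-1)^m$ times the generic rank of $\cH$. It equals $r(A)$ by Proposition~\ref{rank}. No $C_w$ is contained in the zero section.

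Let $w\in\Omega_\Pi$ be such that $A_w$ spans. The equations of $\Gamma_w$ do not involve the $a_i$ with $i\in Z$. Choose a splitting of $M\to M/M_P$ and apply Proposition~\ref{rank} to $A_w$. We find a dense open subset $\Gamma_w^\circ\subset\Gamma_w$ on which
\begin{equation}\label{fiberchi}
\chi_c\Bigl(T_x,\cK\otimes\cL\bigl(\textstyle\sum_{i\in Z}a_ix^{u_i}\bigr)\Bigr)=(-1)^{n-n_P}r(A_w).
\end{equation}

Put $\Sigma=SS(\cH)\cup\bigcup_{w\in\Omega_\Pi}C_w$. It has dimension $m$ by \cite{Bei}. Let $C_0$ be an $m$-dimensional irreducible component of $\Sigma$ other than the zero section. Choose a general closed point $(a,\xi)$ of $C_0$. It lies outside $\Xi$, the zero section, and the other components of $\Sigma$. For each $w$ as above, one of two things happens. Either $(a,\xi)\notin C_w$, or $C_w=C_0$, the map $\pi_w$ is finite over a neighbourhood of $(a,\xi)$, and $\pi_w^{-1}(a,\xi)\subset\Gamma_w^\circ$.

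Take $g$ as in Lemma~\ref{test}. Then every point of $\pi_w^{-1}(dg(V))$ above $a$ is isolated. By Lemma~\ref{vertex} and \eqref{fiberchi},
\[
(-1)^{n+m}\chi_w(a)=r(A_w)\sum_x\length\cO_{\pi_w^{-1}(dg(V)),(a,x)}=r(A_w)\,(\pi_{w*}[\Gamma_w],dg)_a .
\]
The second equality is the projection formula. The lengths are intersection multiplicities because $\Gamma_w$ is Cohen--Macaulay. If $A_w$ does not span, the two outer terms are zero, by Lemma~\ref{nospan}. Combining Lemma~\ref{fourier}, \eqref{sumcells} and Lemma~\ref{cells}, we obtain
\[
(CC(\cH),dg)_a=\Bigl(\sum_{w\in\Omega_\Pi}r(A_w)\,\pi_{w*}[\Gamma_w],\ dg\Bigr)_a .
\]
Near $(a,\xi)$ both cycles are multiples of $[C_0]$, and $([C_0],dg)_a>0$. So their coefficients at $C_0$ agree. This proves \eqref{eqmain2}.

Finally, any $w\in\Omega$ becomes a vertex when we add suitable hyperplanes to $\Pi$. Formula \eqref{eqmain2} holds for both decompositions, and all its terms are effective. Hence the new terms vanish.
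\end{proof}

\subsection{}
\begin{proof}[Proof of Corollary~\ref{cor}]
(1) The singular support of a perverse sheaf is the support of its characteristic cycle \cite[Proposition 5.14]{Sai}. A complex is lisse on an open set exactly when its singular support there lies in the zero section \cite{Bei}. By Proposition~\ref{rank}, $r(A_w)>0$ exactly when $A_w$ spans. This gives the first assertion. A lisse perverse sheaf is concentrated in degree $-m$, which gives the second.

(2) The space $\gr^1$ is contained in $M_s/pM_s$, so it maps to $M/pM$. The image of \eqref{eqGamma} for $\lambda=1$ is $\sum_{i\in F}a_ix^{u_i}\otimes u_i=0$. Under the hypothesis, the map from $T$ onto the orbit is smooth, so this is the equation of the conormal bundle. That bundle is irreducible of dimension $m$, and its closure contains $C_w$.

(3) Some cocharacter of $T$ acts on $V^\vee$ by a nonzero power of the homotheties. Hence $\iota_!\cK$ is monodromic, that is, lisse and tame on each orbit of the homotheties. The Fourier transform preserves the characteristic cycles of monodromic complexes \cite[Theorem 1.2]{Zho}.

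(4) We have $\Delta_1=[0,d']$, $\Omega=\{1/d\}$ and $r(A_{1/d})=1$. The number $v_i$ is the element of $p^\ZZ u_i'$ in $(d/p,d]$, so $M_s=Q\ZZ$. The only nonzero $\gr^\lambda$ has $\lambda=Qd'/d$. For this $\lambda$ we have $P_\lambda=\{i:u_i'=d'\}$ and $q_i=Q/\rho_i$. Thus $\Gamma_{1/d}$ is the product of $T_s$ with the stated hypersurface. The function $\xi_m=x^d$ has degree $d/Q$ on $T_s$.
\end{proof}

\begin{remark}
The points $w$ which contribute to \eqref{eqmain} depend on $p$. Let $p>2$, and take $u_1=(1,0)$, $u_2=(0,1)$ and $u_3=(1,p)$. At $w=(\frac12,\frac1{2p})$ the pole orders $s=(\frac12,\frac1{2p},1)$ are distinct, but $s_1=ps_2$. Here $M_s=\ZZ\oplus p\ZZ$. With $z_1=x^{u_1}$ and $z_2=x^{pu_2}$, the scheme $\Gamma_w$ is given by
\[
a_3=0,\qquad a_1z_1=a_2^pz_2,
\]
and $\pi_w$ has covector $z_1z_2\,da_3$. So $w$ contributes twice the conormal bundle of $a_3=0$.
\end{remark}

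\end{document}
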